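\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Df}{\mathcal{D}}
\newcommand{\Fv}{\bm{F}}
\newcommand{\p}{\partial}

\title{A short proof of existence of solutions\\ of the extended play-type hysteresis model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The regularised extended play-type model for hysteresis in porous media couples a degenerate parabolic equation to an ordinary differential equation. Mitra obtained weak solutions through three successive approximations: of the time derivative, of the scanning curves and of the permeability. We show that one Galerkin approximation and one energy inequality are enough. The energy contains the $H^1$ norm of the variable that does not diffuse, and it is insensitive to the degeneracy of the scanning curves. The existence theorem for the non-degenerate system is recovered in full, under weaker assumptions. Existence for the hysteresis model follows from it without any further limit.
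\end{abstract}

\section{Introduction}
In an unsaturated soil, the saturation $S$ and the capillary pressure $p$ are linked by the Richards equation
\begin{equation}\label{eq:Richards}
\p_t S+\nabla\cdot[k(S)(\nabla p-\bm g)]=0,
\end{equation}
with relative permeability $k$ and constant gravity vector $\bm g$. The pressure follows a curve $p_c^{(i)}(S)$ during imbibition and a higher curve $p_c^{(d)}(S)$ during drainage, and it passes from one to the other along scanning curves. The extended play-type hysteresis (EPH) model of van Duijn and Mitra \cite{vDM}, in the form given in \cite{M}, takes the scanning curves to be the level sets of $S+b(p)$ for a given function $b$:
\begin{equation}\label{eq:model}
p\in\tfrac12\big(p_c^{(d)}+p_c^{(i)}\big)(S)-\tfrac12\big(p_c^{(d)}-p_c^{(i)}\big)(S)\;\mathrm{sign}\big(\p_t(S+b(p))\big).
\end{equation}
After regularisation, and in the variables $u=b(p)$, $v=S+b(p)$, the model has the form
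\begin{equation}\label{eq:system}
\p_t u+\nabla\cdot\Fv(u,v)=\nabla\cdot[\Df(u,v)\nabla p]+\Psi_1(u,v),\qquad
\p_t v=\Psi_2(u,v),\qquad u=\beta(p).
\end{equation}
There are two difficulties. The diffusivity depends on $v$, whose equation has no smoothing effect, and $\beta'$ may vanish.

The classical play-type model, with vertical scanning curves, is due to Beliaev and Hassanizadeh \cite{BH}; its analysis is surveyed in \cite{Sch}. Scalar elliptic--parabolic equations are covered by the theory of Alt and Luckhaus \cite{AL}. Mitra and Sonner \cite{MS} use regularisation and fixed point arguments for degenerate equations coupled to ordinary differential equations, but there the diffusivity does not depend on the immobile variable.

For \eqref{eq:system}, the only existence proof known to us is that of Mitra \cite{M}. He first treats $\beta(p)=p$ by Rothe's method \cite[Theorem 3.1]{M}. This takes a contraction argument at each time step, a discrete energy estimate, a separate estimate of spatial difference quotients of $v$, and a comparison of three interpolants. The EPH model \cite[Theorem 4.1]{M} then requires a regularisation of $b$, with new estimates and a second limit. If $k(0)=0$, it also requires a maximum principle and a regularisation of $k$.

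Here we solve \eqref{eq:system} directly for a non-decreasing $\beta$. Both equations are projected onto the eigenfunctions of the Dirichlet Laplacian. The first is tested with $p$ in $L^2$ and the second with $v$ in $H^1$. The sum is a closed differential inequality, which gives global approximate solutions and their compactness at once. Apart from elementary facts on Sobolev spaces, we use only Peano's theorem, Gronwall's lemma and the Aubin--Lions lemma. No result of \cite{M} is used.

The ingredients are known, and our contribution is to combine them so that one limit suffices. The use of an eigenfunction basis is classical \cite{L}. The energy associated with $\beta$ comes from \cite{AL}. Adding a small multiple of $p$ to $\beta(p)$ in a Galerkin scheme is also standard; see \cite[Section 3]{DGKZ} for the Richards equation without hysteresis. From \cite{M} we take the variables $u,v$, the idea that $v$ inherits $H^1$ regularity from $u$, the inequality that identifies $\beta(p)$ in the limit, and the rectangle of Section \ref{sec:EPH}, which is an invariant region in the sense of \cite{CCS}.

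Section \ref{sec:form} fixes the setting. Section \ref{sec:exist} proves the main theorem, which contains \cite[Theorem 3.1]{M}. Section \ref{sec:EPH} deduces \cite[Theorem 4.1]{M} in the form that the argument of \cite{M} establishes. That form differs from the printed statement in two points, described in Remark \ref{rem:reading}.

\section{Mathematical formulation}\label{sec:form}
Throughout, $\Omega\subset\R^d$ is a bounded $C^1$ domain, $T>0$ and $Q=\Omega\times(0,T)$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2=L^2(\Omega)$, and $[s]_+=\max\{s,0\}$. The spaces $H^1$ and $H^1_0$ carry the norm $\|w\|_{H^1}^2=\|w\|^2+\|\nabla w\|^2$, and $\langle\cdot,\cdot\rangle$ pairs $H^{-1}$ with $H^1_0$. Set
\[
\W=\{u\in L^2(0,T;H^1_0):\ \p_tu\in L^2(0,T;H^{-1})\}.
\]
We need three standard facts.
\begin{itemize}
\item[(F1)] $\W$ embeds compactly in $L^2(Q)$ (the Aubin--Lions lemma \cite{L,Si}) and continuously in $C([0,T];L^2)$. For $u\in\W$ and a constant $c\ge0$, one has $\frac{d}{dt}\|[u-c]_+\|^2=2\langle\p_tu,[u-c]_+\rangle$.
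\item[(F2)] Let $f:\R^2\to\R$ be Lipschitz and $u,v\in H^1$. Then $f(u,v)\in H^1$, its trace is $f$ of the traces, and $\|f(u,v)\|_{H^1}\le C_f(1+\|u\|_{H^1}+\|v\|_{H^1})$. This is the chain rule, applied to mollifications of $f$.
\item[(F3)] The Dirichlet eigenfunctions $e_j$ of $-\Delta$, normalised in $L^2$ and with eigenvalues $\lambda_j\nearrow\infty$, form an orthogonal basis of both $L^2$ and $H^1_0$. Put $X_n=\mathrm{span}\{e_1,\dots,e_n\}$ and $\Pi_nf=\sum_{j\le n}\langle f,e_j\rangle e_j$. Then $\Pi_n$ has norm one on $L^2$, $H^1_0$ and $H^{-1}$, and $\|w-\Pi_nw\|\le\lambda_n^{-1/2}\|\nabla w\|$ for $w\in H^1_0$.
\end{itemize}

\subsection{Problem statement and assumptions}
We call $(\mathcal Ps)$ the system \eqref{eq:system} in $Q$, with $p=0$ on $\p\Omega$ and with initial values $u_0=\beta(p_0)$ and $v_0$. The assumptions are as follows.
\begin{itemize}
\item[(A0)] $\beta\in C^1(\R)$, $\beta(0)=0$ and $0\le\beta'\le L$.
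\item[(A1)] $\Df:\R^2\to\R$ is continuous and $0<\Df_m\le\Df\le\Df_M$.
\item[(A2)] $\Fv:\R^2\to\R^d$ is continuous and bounded.
\item[(A3)] $\Psi_1,\Psi_2:\R^2\to\R$ are Lipschitz.
\item[(A4)] $p_0\in L^2$, $v_0\in H^1$, and $\Psi_2(0,v_0)=0$ on $\p\Omega$.
\end{itemize}

\begin{definition}[Weak solution of $(\mathcal Ps)$]\label{def:weak}
A weak solution consists of $p\in L^2(0,T;H^1_0)$, $u=\beta(p)\in\W$ and $v\in H^1(0,T;L^2)\cap L^2(0,T;H^1)$, with $u(0)=u_0$ and $v(0)=v_0$, such that
\begin{equation}\tag{$\mathcal Pw$}\label{Pw}
\begin{aligned}
\int_0^T\langle\p_tu,\phi\rangle+\int_0^T\big(\Df(u,v)\nabla p-\Fv(u,v),\nabla\phi\big)&=\int_0^T(\Psi_1(u,v),\phi),\\
\int_0^T(\p_tv,\xi)&=\int_0^T(\Psi_2(u,v),\xi)
\end{aligned}
\end{equation}
for all $\phi\in L^2(0,T;H^1_0)$ and $\xi\in L^2(Q)$.
\end{definition}

For $\beta(p)=p$ this is \cite[Definition 1]{M}. Our (A1)--(A4) are weaker than the assumptions with the same labels in \cite{M}, where $\Df$ and $\Fv$ are also $C^1$, the $\Psi_j$ are monotone, and the initial data are bounded.

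\subsection{The regularised EPH model in the variables $u$ and $v$}
We keep the hypotheses of \cite{M}. The index $j$ ranges over $\{i,d\}$.
\begin{itemize}
\item[(P1)] $p_c^{(j)}\in C((0,1])\cap C^1((0,1))$ has a negative derivative, which tends to $-\infty$ as $S\to1$, and $p_c^{(j)}(S)\to\infty$ as $S\to0$. Further, $p_c^{(i)}<p_c^{(d)}$ on $(0,1)$, and the curves share the end value $p_c(1)$.
\item[(P2)] $k\in C^1(\R)$ is constant on $(-\infty,0]$ and on $[1,\infty)$, and $0\le k(0)<k(S)<k(1)$ for $0<S<1$.
\item[(P3)] $b\in C^1(\R)$, $b(0)=0$, and $0<b'(p_c^{(j)}(S))<-1/{p_c^{(j)}}'(S)$ for $0<S<1$.
\item[(P4)] $S_0\in H^1$ and $p_0\in H^1_0$ satisfy $\epsilon\le S_0\le1-\epsilon$ for some $\epsilon>0$, and $p_c^{(i)}(S_0)\le p_0\le p_c^{(d)}(S_0)$.
\end{itemize}
By (P3), $b'>0$ on $(p_c(1),\infty)$, and $h_j(S):=S+b(p_c^{(j)}(S))$ is strictly increasing. It therefore extends to a homeomorphism of $[0,1]$ onto $[V_m,V_M]$, where
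\[
U_m=b(p_c(1)),\qquad U_M=V_m=b(\infty),\qquad V_M=1+U_m .
\]
In the new variables the two pressure curves are the graphs $u=\rho^{(j)}(v):=v-h_j^{-1}(v)$. These functions are decreasing, since $\rho^{(j)}(h_j(S))=b(p_c^{(j)}(S))$. Also $\rho^{(i)}\le\rho^{(d)}$, since $h_i\le h_d$. We extend them by constants outside $[V_m,V_M]$. From the last hypothesis of \cite{M} we need only the following.
\begin{itemize}
\item[(P5)] $\rho^{(i)}$ and $\rho^{(d)}$ are Lipschitz.
\end{itemize}
For a fixed $\tau>0$, the regularised form of \eqref{eq:model} is
\begin{equation}\label{eq:Phi}
\p_tv=\Phi_\tau(u,v):=\tfrac1\tau[\rho^{(i)}(v)-u]_+-\tfrac1\tau[u-\rho^{(d)}(v)]_+ .
\end{equation}
The function $\Phi_\tau$ is Lipschitz and non-increasing in each variable. It vanishes when $\rho^{(i)}(v)\le u\le\rho^{(d)}(v)$.

By (P4), $p_0$ is bounded, so $u_0:=b(p_0)\in H^1_0$ and $v_0:=S_0+u_0\in H^1$. Moreover $h_i(S_0)\le v_0\le h_d(S_0)$, which gives
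\begin{equation}\label{eq:data}
V_m<h_i(\epsilon)\le v_0\le h_d(1-\epsilon)<V_M,\qquad \rho^{(i)}(v_0)\le u_0\le\rho^{(d)}(v_0).
\end{equation}
For the case with gravity we also use the following.
\begin{itemize}
\item[(P6)] $b'$ is non-negative and bounded on $\R$, and $U_m\le b\le U_M$.
\end{itemize}

\begin{definition}[Weak solution of (EPH)]\label{def:EPH}
A weak solution is a pair $(S,p)$ with $p\in L^2(0,T;H^1_0)$, $b(p)\in\W$, $S-S_0\in\W$ and $0\le S\le1$, such that $S(0)=S_0$, $b(p)(0)=b(p_0)$, the functions $u=b(p)$ and $v=S+b(p)$ satisfy \eqref{eq:Phi} in $L^2(Q)$, and
\begin{equation}\label{eq:weakS}
\int_0^T\langle\p_tS,\phi\rangle=\int_0^T\big(k(S)[\nabla p-\bm g],\nabla\phi\big)\qquad\text{for all }\phi\in L^2(0,T;H^1_0).
\end{equation}
\end{definition}

\begin{remark}[Comparison with the printed statement of {\cite[Theorem 4.1]{M}}]\label{rem:reading}
(i) Condition (P6) is not listed in \cite{M}, but each of its parts is used there in the proof of part (a). Hypothesis (P3) does not restrict $b$ below $p_c(1)$, and (P6) makes $b$ constant there. We do not need (P6) for part (b).

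(ii) In \cite[Definition 2]{M} the requirements on the pressure are written as $p\in\W$ and $p(0)=p_0$. The proof in \cite{M} estimates $\p_tb(p)$ and never $\p_tp$, so what it produces is a solution in the sense of Definition \ref{def:EPH}. We do not prove $\p_tp\in L^2(0,T;H^{-1})$ either.

Neither point concerns \cite[Theorem 3.1]{M}.
\end{remark}

\section{Existence of solutions of $(\mathcal Pw)$}\label{sec:exist}
\begin{theorem}\label{thm:main}
Under (A0)--(A4), problem $(\mathcal Ps)$ has a weak solution. It satisfies $v-v_0\in H^1(0,T;H^1_0)$. In particular, $v\in C([0,T];H^1)$ and $\p_tv\in C([0,T];L^2)$.
\end{theorem}

Put $\beta_n(s)=\beta(s)+s/n$. We look for $p_n$ and $v_n-v_0$ in $C^1([0,T];X_n)$ such that, with $u_n:=\Pi_n\beta_n(p_n)$,
\begin{subequations}\label{eq:Gal}
\begin{align}
\p_tu_n&=\Pi_n\Big(\nabla\cdot\big[\Df(u_n,v_n)\nabla p_n-\Fv(u_n,v_n)\big]+\Psi_1(u_n,v_n)\Big),& p_n(0)&=\Pi_np_0,\label{eq:Gal1}\\
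\p_tv_n&=\Pi_n\Psi_2(u_n,v_n),& v_n(0)&=v_0.\label{eq:Gal2}
\end{align}
\end{subequations}
Below, $C$ denotes constants independent of $n$ and $t$.

\begin{lemma}\label{lem:bounds}
For each $n$, system \eqref{eq:Gal} has a solution on $[0,T]$. The sequences $p_n$, $u_n$ and $v_n-v_0$ are bounded in $L^2(0,T;H^1_0)$, $\W$ and $H^1(0,T;H^1_0)$, respectively.
\end{lemma}

\begin{proof}
We have $\p_tu_n=\Pi_n(\beta_n'(p_n)\p_tp_n)$, and the matrix with entries $(\beta_n'(p_n)e_i,e_j)$ is positive definite because $\beta_n'\ge1/n$. By dominated convergence, this matrix and the right-hand sides of \eqref{eq:Gal} are continuous functions of $(p_n,v_n-v_0)\in X_n^2$. Peano's theorem gives a solution, which can be continued as long as it stays bounded.

On $\p\Omega$ we have $u_n=0$ and $v_n=v_0$, so $\Psi_2(u_n,v_n)\in H^1_0$ by (A4). Hence (F2), (F3) and Poincar\'e's inequality give
\begin{equation}\label{eq:H1}
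\begin{gathered}
\|u_n\|_{H^1}\le\|\beta_n(p_n)\|_{H^1}\le C\|\nabla p_n\|,\\
\|\p_tv_n\|_{H^1}\le\|\Psi_2(u_n,v_n)\|_{H^1}\le C\big(1+\|\nabla p_n\|+\|v_n\|_{H^1}\big).
\end{gathered}
\end{equation}
Define the energy
\[
E_n=\int_\Omega G_n(p_n)+\tfrac12\|v_n\|_{H^1}^2,\qquad G_n(s)=\int_0^s r\beta_n'(r)\,dr .
\]
Since $1/n\le\beta_n'\le L+1$, we have $s^2/n\le2G_n(s)\le(L+1)s^2$ and $\beta_n(s)^2=2\int_0^s\beta_n\beta_n'\le2(L+1)G_n(s)$. Thus
\[
E_n(0)\le C,\qquad \|u_n\|^2+\|v_n\|_{H^1}^2\le CE_n,\qquad \|p_n\|^2\le2nE_n .
\]
Now test \eqref{eq:Gal1} with $p_n$, and use \eqref{eq:H1} and Young's inequality:
\begin{align*}
E_n'&=(\p_tu_n,p_n)+(\p_tv_n,v_n)_{H^1}\\
&\le-\Df_m\|\nabla p_n\|^2+C\big(1+\|u_n\|+\|v_n\|\big)\|\nabla p_n\|+C\big(1+\|\nabla p_n\|+\|v_n\|_{H^1}\big)\|v_n\|_{H^1}\\
&\le-\tfrac12\Df_m\|\nabla p_n\|^2+C(1+E_n).
\end{align*}
By Gronwall's lemma, $E_n(t)+\int_0^t\|\nabla p_n\|^2\le C$. So the solution exists up to time $T$. The stated bounds follow from this estimate, from \eqref{eq:H1}, and from
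$\|\p_tu_n\|_{H^{-1}}\le C(1+\|\nabla p_n\|+\|v_n\|)$, which is read off from \eqref{eq:Gal1} and (F3).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Along a subsequence, $p_n$, $u_n$ and $v_n-v_0$ converge weakly, in the spaces of Lemma \ref{lem:bounds}, to limits $p$, $u$ and $v-v_0$. By (F1) we may also assume that $u_n\to u$ and $v_n\to v$ in $L^2(Q)$ and almost everywhere. Evaluation at $t=0$ is weakly continuous on $\W$, and $u_n(0)=\Pi_n\beta_n(\Pi_np_0)\to u_0$ in $L^2$. Hence $u(0)=u_0$, and likewise $v(0)=v_0$.

By (F3) and \eqref{eq:H1}, $\|\beta(p_n)-u_n\|\le C(\lambda_n^{-1/2}+n^{-1})\|\nabla p_n\|$, so $\beta(p_n)\to u$ in $L^2(Q)$. By (A0),
\[
\int_Q|\beta(p_n)-\beta(p)|^2\le L\int_Q\big(\beta(p_n)-\beta(p)\big)(p_n-p)\to0,
\]
because the first factor converges strongly and the second tends weakly to zero. Thus $u=\beta(p)$.

Fix $m$ and $\phi,\xi\in L^2(0,T;X_m)$. For $n\ge m$, the triple $(p_n,u_n,v_n)$ satisfies the two identities \eqref{Pw}. By dominated convergence and (A3), the functions $\Df(u_n,v_n)\nabla\phi$, $\Fv(u_n,v_n)$ and $\Psi_j(u_n,v_n)$ converge in $L^2(Q)$ to the same expressions in $(u,v)$. Since $\nabla p_n$, $\p_tu_n$ and $\p_tv_n$ converge weakly, $(p,u,v)$ satisfies \eqref{Pw} for these test functions, and by density for all. Finally, $\p_tv=\Psi_2(u,v)\in C([0,T];L^2)$ because $u,v\in C([0,T];L^2)$.
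\end{proof}

\begin{remark}[The non-degenerate case]
To obtain only \cite[Theorem 3.1]{M}, take $\beta_n(s)=\beta(s)=s$. Then $u_n=p_n$, the matrix in Lemma \ref{lem:bounds} is the identity, and $2E_n=\|u_n\|^2+\|v_n\|_{H^1}^2$. The discussion of $G_n$ and the second paragraph of the last proof can then be omitted.
\end{remark}

\section{Boundedness and existence of solutions of (EPH)}\label{sec:EPH}
In this section we assume (P1)--(P5).

\subsection{$L^\infty$-bounds in a rectangle}
Let $0\le S_l<S_r\le1$ be such that
\begin{equation}\label{eq:adm}
v_l:=h_d(S_l)\le v_0\le h_i(S_r)=:v_r\quad\text{a.e. in }\Omega.
\end{equation}
By \eqref{eq:data}, this holds whenever $S_l$ is close or equal to $0$ and $S_r$ is close or equal to $1$. Put
\[
u_l=\rho^{(i)}(v_r)=v_r-S_r,\qquad u_r=\rho^{(d)}(v_l)=v_l-S_l,\qquad R=[u_l,u_r]\times[v_l,v_r].
\]
Then $S_l\le v-u\le S_r$ on $R$. By \eqref{eq:data} and the monotonicity of $\rho^{(j)}$, we have $(u_0,v_0)\in R$ almost everywhere. Since $u_0\in H^1_0$, it follows that $u_l\le0\le u_r$.

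Let $\pi=(\pi_1,\pi_2)$ be the nearest-point projection of $\R^2$ onto $R$, and set $\Psi=\Phi_\tau\circ\pi$. The function $\Phi_\tau$ is non-increasing in each variable and vanishes at the corners $(u_r,v_l)$ and $(u_l,v_r)$. Therefore
\begin{equation}\label{eq:sign}
\Psi\le0\ \text{ if }u\ge u_r\text{ or }v\ge v_r,\qquad \Psi\ge0\ \text{ if }u\le u_l\text{ or }v\le v_l .
\end{equation}

\begin{proposition}\label{prop:bounds}
Assume (A0)--(A2), and let $(p,u,v)$ be a weak solution of $(\mathcal Ps)$ with $\Psi_1=\Psi_2=\Psi$ and the above $u_0,v_0$. Then $v_l\le v\le v_r$ a.e. If $\Fv=0$, then also $u_l\le u\le u_r$ a.e.
\end{proposition}

\begin{proof}
By \eqref{eq:sign}, $\frac{d}{dt}\|[v-v_r]_+\|^2=2(\Psi(u,v),[v-v_r]_+)\le0$. If $\Fv=0$, then (F1) and \eqref{eq:sign} give
\[
\frac12\frac{d}{dt}\|[u-u_r]_+\|^2=-\int_{\{u>u_r\}}\Df(u,v)\beta'(p)|\nabla p|^2+(\Psi(u,v),[u-u_r]_+)\le0 .
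\]
Both norms vanish at $t=0$, which proves the upper bounds. The same computation with $[v_l-v]_+$ and $[u_l-u]_+$ proves the lower bounds.
\end{proof}

\subsection{Existence of solutions of (EPH)}
\begin{theorem}\label{thm:EPH}
Assume (P1)--(P5), and let $\tau>0$.
\begin{itemize}
\item[(a)] If $k(0)>0$ and (P6) holds, then (EPH) has a weak solution.
\item[(b)] If $\bm g=0$, then (EPH) has a weak solution even when $k(0)=0$. For some $0<S_l<S_r<1$ independent of $\tau$, it satisfies $S\in[S_l,S_r]$ and $p\in[p_c^{(i)}(S_r),p_c^{(d)}(S_l)]$ a.e. Moreover, $p\in C([0,T];L^2)$ and $p(0)=p_0$.
\end{itemize}
\end{theorem}

\begin{proof}
In case (a), take $S_l=0$, $S_r=1$ and $\beta=b$. Then $R=[U_m,U_M]\times[V_m,V_M]$.

In case (b), take $0<S_l<\epsilon$ and $1-\epsilon<S_r<1$ satisfying \eqref{eq:adm}, and put $I=[p_c^{(i)}(S_r),p_c^{(d)}(S_l)]$. Then $b'>0$ on $I$ and $b(I)=[u_l,u_r]$. By (P4), $I$ contains the values of $p_0\in H^1_0$, and hence it contains $0$. Let $\beta$ be the $C^1$ extension of $b|_I$ that is affine on either side of $I$.

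In both cases (A0) holds and $\beta(p_0)=u_0$. Define
\[
\Df=k\circ(\pi_2-\pi_1),\qquad \Fv=\Df\,\bm g,\qquad \Psi_1=\Psi_2=\Psi .
\]
Since $\min_{[S_l,S_r]}k>0$, assumptions (A1)--(A3) hold. So does (A4), because $\Psi(u_0,v_0)=0$ in $\Omega$ by \eqref{eq:data} and $u_0\in H^1_0$. Let $(p,u,v)$ be the solution given by Theorem \ref{thm:main}.

We claim that $(u,v)\in R$ and $u=b(p)$. Proposition \ref{prop:bounds} gives $v\in[v_l,v_r]$. In case (a), $u=b(p)\in[U_m,U_M]$ by (P6). In case (b), $\Fv=0$, so the proposition gives $u\in[u_l,u_r]$. As $\beta$ is strictly increasing, $p\in I$, and there $\beta=b$. This proves the claim.

Consequently $\pi(u,v)=(u,v)$, and $S:=v-u$ lies in $[S_l,S_r]$. The second identity of \eqref{Pw} is \eqref{eq:Phi}. Taking $\xi=\phi$ in it and subtracting the first identity gives \eqref{eq:weakS}. Also, $S-S_0=(v-v_0)-(u-u_0)$ belongs to $\W$ and vanishes at $t=0$. Finally, in case (b) the function $\beta^{-1}$ is Lipschitz, so $p=\beta^{-1}(u)\in C([0,T];L^2)$ and $p(0)=p_0$.
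\end{proof}

\section{Conclusion}
Once the $H^1$ norm of $v$ is included in the energy, system \eqref{eq:system} is solved by an ordinary Galerkin argument, whether or not $\beta'$ vanishes. For the regularised EPH model it then suffices to cut off the coefficients outside a rectangle that the solution never leaves. The argument does not address uniqueness or the limit $\tau\to0$.

\end{document}
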